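\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qtn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}

\title{Rigid surfaces with Chern slopes dense in $[\frac{11}{13},1]$}
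\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct rigid compact complex surfaces of general type, both regular and irregular, whose Chern slopes are dense in $[\frac{11}{13},1]$. As a consequence, the infimum of the Chern slopes of irregular rigid surfaces of general type is exactly $\frac{11}{13}$.
\end{abstract}

\section{Introduction}\label{sec:Intro}

A compact complex manifold is \emph{rigid} if all its small deformations are isomorphic to it. A surface of general type has at least $10\chi-2K^2$ moduli, and this, together with the Bogomolov--Miyaoka--Yau inequality, confines the Chern slope $\frac{c_1^2}{c_2}$ of a rigid one to $[\frac57,3]$. The geography problem for rigid surfaces asks how much of this interval is occupied. The examples catalogued in \cite{BauerCatanese, StoverUrzua} are distributed as follows.

\begin{enumerate}
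\item \textit{Slopes $2$ and $3$}: Irreducible bi-disk quotients and Beauville surfaces have slope $2$, and ball quotients have slope $3$.

\item \textit{Slopes between $2$ and $3$}: These come from Mostow--Siu surfaces, some Kodaira fibrations, and Hirzebruch--Kummer coverings.

\item \textit{Slopes tending to $3$}: Stover and Urz\'ua \cite{StoverUrzua} constructed irregular rigid surfaces of slope $3-\frac{4}{n^2}$ for all odd $n\ge3$.

\item \textit{Slopes below $2$}: The surfaces of Bauer and Pignatelli \cite{BauerPignatelli} have $K^2=8\chi-6$, and their slopes increase from $\frac{25}{17}$ to $2$.
\end{enumerate}

Thus the upper bound is sharp, but these slopes have no limit point below $2$. This paper concerns the other end of the interval.

\begin{thm}\label{thm:Main}
For each $q\in\{0,1\}$ there is a collection of smooth minimal projective surfaces of general type such that:
\begin{enumerate}
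\item each has irregularity $q$ and a semistable fibration of genus two over a curve of genus $q$;
\item their Chern slopes are dense in $[\frac{11}{13},1]$;
\item for some constant $c$, infinitely many of them satisfy $2K^2=11\chi+c$;
\item each is rigid.
\end{enumerate}
\end{thm}

The line $2K^2=11\chi$ is the line of Chern slope $\frac{11}{13}$. It is a barrier for irregular surfaces and for fibered surfaces, by the following bounds, which we derive from standard deformation theory in Appendix A.

\begin{prop}\label{prop:Bound}
Let $S$ be a rigid surface of general type.
\begin{enumerate}
\item If $S$ is irregular, then $2K_S^2\ge 11\chi(\calO_S)$.
\item If $S$ has a fibration of genus $g$ over $\bbP^1$, then $2K_S^2\ge 11\chi(\calO_S)-2g-1$.
\end{enumerate}
\end{prop}

Combining the two statements determines the lower end of the geography in the irregular case.

\begin{cor}\label{cor:Inf}
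The infimum of the Chern slopes of irregular rigid surfaces of general type is $\frac{11}{13}$. For each $g\ge2$, this is also the smallest limit point of the slopes of rigid surfaces of general type with a fibration of genus at most $g$.
\end{cor}

Our surfaces come from rigid curves in the moduli stack $\Mbar_2$ of stable curves. Gluing two elliptic curves along their $6$-torsion gives a principally polarized abelian surface \cite{FreyKani}. The parameter space $Z$ for this construction is birational to a K3 surface \cite{KaniSchanz, Kumar}, and it is a double cover of the Humbert surface of discriminant $36$. Rational curves do not move on $Z$, and neither do genus one curves on which the covering involution acts by a translation. Such a curve is therefore rigid in $\Mbar_2$ as soon as it cannot leave the Humbert surface. We show that this is governed by one numerical inequality, and that equality corresponds to the slope $\frac{11}{13}$. Two hyperbolic triangle groups, whose orientation-preserving subgroups are realized by automorphisms of a Kummer surface covering $Z$, then supply curves in enough numerical classes.

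Xiao \cite{Xiao} studied the genus two fibrations obtained from this gluing when one of the elliptic curves is constant. Finding rigid curves in a threefold on a K3 surface inside it is an idea of Clemens \cite{ClemensCurves}, and the automorphisms of our Kummer surface were studied by Keum and Kond\=o \cite{KeumKondo}.

The curves are constructed in \S\ref{sec:Kummer}. The surfaces are defined in \S\ref{sec:Fibrations}, where we also compute their invariants. We prove rigidity and complete the proof of Theorem \ref{thm:Main} in \S\ref{sec:Rigidity}.

Our results leave two things open. First, we do not improve the bound $\frac57$ for arbitrary regular surfaces. Second, like those of \cite{BauerPignatelli}, our surfaces contain $(-2)$-curves, so they are not infinitesimally rigid \cite{BurnsWahl}.

\begin{qtn}
Consider the Chern slopes of all rigid surfaces of general type.
\begin{enumerate}
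\item Is $\frac{11}{13}$ their smallest limit point?
\item Is $\frac{11}{13}$ a limit of slopes of infinitesimally rigid surfaces?
\end{enumerate}
\end{qtn}

\section{A modular Kummer surface}\label{sec:Kummer}

Let $T$ be the compact modular curve $X(6)$. It has genus one, and away from its twelve cusps it is the fine moduli space of elliptic curves with a symplectic basis of the $6$-torsion. The group $\SL_2(\bbZ/6)$ acts on the universal curve by change of basis, and $G=\SL_2(\bbZ/6)/{\pm1}$, of order $72$, acts faithfully on $T$. The cusps correspond to the primitive vectors of $(\bbZ/6)^2$ up to sign, by taking the vanishing cycle.

Let $t_1,\dots,t_4$ be the cusps whose vectors $v_1,\dots,v_4$ are $(1,0)$ modulo $2$ and, respectively,
\[
(1,0),\quad (0,1),\quad (1,1),\quad (1,-1)\qquad\textrm{modulo } 3.
\]
We take $t_1$ as the origin of $T$. The matrix $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ fixes $t_1$ and has order six in $G$. Hence $T\cong\bbC/\bbZ[e^{\pi i/3}]$, and $U^3$ acts as $-1$. Since $U^3$ fixes each $v_i$, we have $T[2]=\{t_1,\dots,t_4\}$.

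Set $\psi=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\sigma=(34)\in S_4$. Then:
\begin{equation}\label{eq:Cusps}
\begin{array}{l}
\psi v_i=\pm v_j \textrm{ if } j=\sigma(i);\\
\psi v_i \textrm{ and } v_j \textrm{ are equal modulo $2$ and independent modulo $3$ otherwise.}
\end{array}
\end{equation}
Let $g\in G$ act on $A=T\times T$ by $(g,\psi g\psi^{-1})$, and put $Z=A/G$. Away from the cusps, $Z$ is the coarse moduli space of pairs of elliptic curves with an anti-isometry between their $6$-torsion groups, the anti-isometry having matrix $\psi$ in the given bases.

The conjugates of $U$ generate $G$, and $\psi U\psi^{-1}=U^{-1}$. Therefore each element of $G$ acts on $A$ with linear part $(\zeta,\zeta^{-1})$ for a sixth root of unity $\zeta$. If $(z,w)$ are coordinates on $A$, it follows that $dz\wedge dw$ descends to a holomorphic $2$-form $\Omega$ on a resolution of $Z$. The involution $\iota(z,w)=(w,z)$ also descends to $Z$. It exchanges the two elliptic curves, and $\iota^*\Omega=-\Omega$.

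Let $Y$ be the Kummer surface of $A$, and let $E_{ij}$ be the $(-2)$-curve over $(t_i,t_j)$. We again write $\iota$ for the induced involution of $Y$. Let $F_1,F_2$ be the fiber classes of the two projections $Y\to T/{\pm1}=\bbP^1$, so that $F_1\cdot F_2=2$. We define
\[
H=F_1+F_2,\qquad E=\sum_{i,j}E_{ij},\qquad R=\sum_{i,j}w_{ij}E_{ij},
\]
where $w_{ij}=9$ if $j=\sigma(i)$ and $w_{ij}=1$ otherwise.

For $n=3^k$ with $k\ge1$, let $\beta$ be the endomorphism $(\sqrt{-3})^k$ of $T$. It has degree $n$ and is the identity on $T[2]$. The map $(\beta,\beta):A\to A$ induces a rational map
\[
\kappa:Y\dashrightarrow Z
\]
commuting with $\iota$. Let $j_1,j_2$ be the two $j$-invariants on $Z$, and let $D_1,D_2$ be the polar divisors of their pullbacks to $Y$. The $j$-function on $T$ has degree $72$ and a pole of order six at each cusp. Thus $D_a\sim 36nF_a$ for $a=1,2$, and the common components of $D_1$ and $D_2$ are the $E_{ij}$, which have multiplicity three in both. We write $D=D_1+D_2$, and $\Sigma$ for the finite set of singular points of its support.

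Let $\Lambda$ be the $\bbQ$-span of $F_1$, $F_2$ and the $E_{ij}$. For a transposition $\pi\in S_4$, the class
\[
r_\pi=H-\sum_i E_{i,\pi(i)}
\]
has square $-4$. Let $s_\pi(x)=x+\frac12(x\cdot r_\pi)r_\pi$ be the corresponding reflection of $\Lambda$.

\begin{lem}\label{lem:Aut}
For any transpositions $\pi,\pi'$, the isometry $s_\pi s_{\pi'}$ is induced by an automorphism of $Y$ that commutes with $\iota$.
\end{lem}

\begin{proof}
Let $a_i\in\bbP^1$ be the image of $t_i$. As $T$ has $j$-invariant zero, the permutations of the $a_i$ induced by M\"obius transformations are exactly the even ones. So no curve of bidegree $(1,1)$ on $\bbP^1\times\bbP^1$ contains the four points $(a_i,a_{\pi(i)})$, and their blowup $P$ is a del Pezzo surface of degree four. Let $e_i$ be its exceptional curves, and let $L_i$ and $M_j$ be the proper transforms of $\{a_i\}\times\bbP^1$ and $\bbP^1\times\{a_j\}$. Then $Y$ is the minimal resolution of the double cover of $P$ branched over $\sum L_i+\sum M_j$, and $e_i$ pulls back to $E_{i,\pi(i)}$. We use the names $F_a$, $H$, $r_\pi$ on $P$ as well.

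The surface $P$ is an intersection of two diagonal quadrics in $\bbP^4$. It has five pairs $\{N,-K_P-N\}$ of conic classes, and the sign changes of the coordinates switch any even number of these pairs \cite[\S8.6]{Dolgachev}. So there is an involution $\varphi$ that sends $F_a$ to $-K_P-F_a$ for $a=1,2$ and fixes the six classes $H-e_i-e_j$. This gives
\[
\varphi(F_1)=F_2+r_\pi,\qquad \varphi(F_2)=F_1+r_\pi,\qquad \varphi(e_i)=e_i+r_\pi.
\]
In particular $\varphi$ exchanges $L_i$ and $M_{\pi(i)}$. It preserves the branch curve, so it lifts to $Y$, and the lift takes $E_{ij}$ to $E_{\pi(j),\pi(i)}$ when $j\ne\pi(i)$.

The exchange of factors acts on $P$. It commutes with $\varphi$, because it does so on $\Pic(P)$, where $\Aut(P)$ acts faithfully. On $Y$, the commutator of $\varphi$ and $\iota$ is therefore either trivial or the covering involution. The latter negates the holomorphic $2$-form, which a commutator cannot do.

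For $\tau\in S_4$, let $[\tau]$ be the isometry of $\Lambda$ that fixes $F_1,F_2$ and sends $E_{ij}$ to $E_{\tau(i),\tau(j)}$. We have shown that $\iota\varphi$ commutes with $\iota$ and induces $s_\pi[\pi]$. If $\tau$ is even, then $[\tau]$ is induced by the diagonal action of an automorphism of the curve $T$, which also commutes with $\iota$. With $\pi''=\pi\pi'\pi$ we have
\[
s_\pi[\pi]\,s_{\pi''}[\pi'']=s_\pi s_{\pi'}[\pi\pi''],
\]
and the lemma follows.
\end{proof}

We will apply these automorphisms to the following two curves.

\begin{lem}\label{lem:Seed}
For each $q\in\{0,1\}$ there is a smooth irreducible curve $C_0\subset Y$ of genus $q$ with $F_1\cdot C_0=F_2\cdot C_0=r_{(13)}\cdot C_0=2$. When $q=1$, it can be chosen so that $\iota$ acts freely on it.
\end{lem}

\begin{proof}
For $q=0$, take $\varphi(E_{11})$, with $\varphi$ as above for $\pi=(34)$. Its class is $E_{11}+r_{(34)}$.

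For $q=1$, choose a coordinate on $\bbP^1$ with $a_1=0$ and $a_2=\infty$. Then $Y$ is birational to $y^2=p(x_1)p(x_2)$, where $p(x)=x(x-a_3)(x-a_4)$, and $\iota$ exchanges $x_1,x_2$ and fixes $y$. Let $C_0$ be the curve $x_1=-x_2$. With $x=x_1$ and $v=y/x$, its equation is
\[
v^2=-(x^2-a_3^2)(x^2-a_4^2).
\]
We have $a_3\ne-a_4$, since no M\"obius transformation induces $(34)$. So $C_0$ is irreducible of geometric genus one. Its class $H-E_{11}-E_{22}$ has square zero, hence it is smooth. The involution $\iota$ acts by $(x,v)\mapsto(-x,-v)$, which has no fixed point.
\end{proof}

Neither curve is contained in $D$. To control how their images meet $\Sigma$, we reduce modulo a prime, as Bass and Lubotzky did to prove residual finiteness of automorphism groups \cite{BassLubotzky}.

\begin{lem}\label{lem:Contact}
Any finitely generated group $\Gamma<\Aut(Y)$ has a subgroup $\Gamma'$ of finite index such that $(\gamma C_0\cdot D)_x\le C_0\cdot D$ for all $\gamma\in\Gamma'$ and $x\in\Sigma$.
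\end{lem}

\begin{proof}
Put $N=C_0\cdot D$. Spread out $Y$, $C_0$, $D$, the points of $\Sigma$ and the action of $\Gamma$ over a finitely generated subring of $\bbC$. Choose a closed point, with finite residue field $k$, where the reduction of $Y$ is smooth and those of $C_0$ and $D$ have no common component. The group $\Gamma$ acts on the finite ring $\prod_{x\in Y(k)}\calO_x/\mathfrak m_x^{N+1}$ of the reduction. Let $\Gamma'$ be the kernel.

Let $a,a',d$ be local equations at $x\in Y(k)$ for the reductions of $C_0$, $\gamma C_0$ and $D$, where $\gamma\in\Gamma'$. We may take $a'\equiv a$ modulo $\mathfrak m_x^{N+1}$. The ideal $(a,d)$ has colength at most $N$, so it contains $\mathfrak m_x^N$, and Nakayama's lemma gives $(a',d)=(a,d)$. This proves the bound over $k$. It follows over $\bbC$ by upper semicontinuity.
\end{proof}

The main result of this section is the following.

\begin{prop}\label{prop:Curves}
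Fix $q\in\{0,1\}$. For every $\rho$ in a dense subset of $]0,1[$, and for $\rho=1$, there are $n=3^k$ and a sequence of smooth irreducible curves $C\subset Y$ of genus $q$ with these properties:
\begin{enumerate}
\item if $q=1$, then $\iota$ preserves $C$ and acts freely on it;
\item $F_1\cdot C=F_2\cdot C\to\infty$, $E\cdot C=2H\cdot C+O(1)$, and $\dfrac{R\cdot C}{3nH\cdot C}\to\rho$;
\item the numbers $(C\cdot D)_x$ for $x\in\Sigma$ are bounded in terms of $n$;
\item $\kappa$ maps $C$ birationally onto its image.
\end{enumerate}
For $\rho=1$ we can take $n=3$ and arrange that $(3nH-R)\cdot C$ is constant and larger than any prescribed number.
\end{prop}

\begin{proof}
Let $r_1=r_{(13)}$ and $r_2=r_{(24)}$, and let $r_3$ be either $r_{(34)}$ or $r_{(12)}$. In both cases $r_1\cdot r_2=4$ and $r_1\cdot r_3=r_2\cdot r_3=2$. The lattice $M$ spanned by the $r_i$ has signature $(1,2)$, and the three reflections generate the reflection group $W$ of a hyperbolic triangle with angles $0,\frac\pi3,\frac\pi3$. This group acts trivially on $M^\perp\subset\Lambda$.

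The isotropic lines of $M$ are represented by the vectors $v=\sum c_ir_i$ on the conic
\begin{equation}\label{eq:Conic}
c_1+c_2+c_3=1,\qquad (c_1-c_2)^2=c_3(1-2c_3),
\end{equation}
where $c_3$ takes every value in $[0,\frac12]$. We have $H\cdot v=4$, and the ratio $\rho(v)=R\cdot v/(3nH\cdot v)$ equals
\[
\frac{2+4c_3}{n}\quad\textrm{if } r_3=r_{(34)},\qquad\qquad \frac{2-\frac43c_3}{n}\quad\textrm{if } r_3=r_{(12)}.
\]
Together these values fill $[\frac4{3n},\frac4n]$, and for $n=3,9,27,\dots$ these intervals cover $]0,\frac43]$.

Call $v$ \emph{general} if $0,c_1,c_2,c_3,c_1+c_3,c_2+c_3$ are distinct. This excludes finitely many points of the conic.

By Lemma \ref{lem:Aut} there is a finitely generated group $\Gamma$ of automorphisms commuting with $\iota$ that induces the orientation-preserving subgroup of $W$. Let $\Gamma'$ be given by Lemma \ref{lem:Contact}. Its image $W'$ is a Fuchsian group of finite covolume. Every curve $C=\gamma C_0$ with $\gamma\in\Gamma'$ satisfies (1) and (3). The numbers $(F_1-F_2)\cdot C$ and $(E-2H)\cdot C$ do not depend on $\gamma$, as these two classes lie in $M^\perp$.

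Let $x\in M\otimes\bbQ$ be the orthogonal projection of $C_0$, which is nonzero by Lemma \ref{lem:Seed}. Suppose that $\gamma\in\Gamma'$ induces a hyperbolic element, with attracting and repelling points $v^+,v^-$ on \eqref{eq:Conic}, and that $x\cdot v^-\ne0$. Then $H\cdot\gamma^\ell C_0\to\infty$, and the direction of $\gamma^\ell C_0$ in $\Lambda$ tends to that of $v^+$. This gives (2) with $\rho=\rho(v^+)$. The pairs $(v^+,v^-)$ are dense in the square of the conic, so we obtain a dense set of values $\rho$, even if we insist that $v^+$ be general.

For $\rho=1$, take $n=3$ and $r_3=r_{(34)}$. The equation $\rho(v)=1$ gives $c_3=\frac14$ and $(c_1-c_2)^2=\frac18$. These two points are general and irrational, so the kernel of $3nH-R$ on $M$ is an indefinite anisotropic lattice of rank two. By Pell's equation it has an isometry of infinite order, a power of which extends to an isometry of $M$ preserving the linear form $3nH-R$. The group $W'$ has finite covolume, so it has finite index in $O(M)$, and a further power is induced by some $\gamma\in\Gamma'$. Its fixed points $v^\pm$ are the two points just found. Now choose $C_1$ far out in one of the previous sequences with the same $n$ and $r_3$ and with $\rho<1$. Then $(3nH-R)\cdot C_1$ is as large as we please and $C_1\cdot v^-\ne0$. We use the sequence $\gamma^\ell C_1$.

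It remains to prove (4) for all but finitely many members of each sequence. The composite of $(\beta,\beta)$ with $A\to Z$ is the quotient by a finite group $\widetilde G$ of affine maps with linear parts $(\zeta,\zeta^{-1})$. Let $\widehat C\subset A$ be the curve lying over $C$. It is smooth away from $A[2]$ and has multiplicity $C\cdot E_{ij}$ at $(t_i,t_j)$. Once one of these multiplicities exceeds two, $\widehat C$ is irreducible, since otherwise it would be a union of two elliptic curves. So if (4) fails, some $g\in\widetilde G\ssm\{\pm1\}$ preserves $\widehat C$.

The graphs of $(13)$ and $(24)$ are disjoint, and each meets the graph of the third transposition in one diagonal point. Call these points $(a,a)$ and $(b,b)$. Then $\frac12v^+\cdot E_{ij}$ is $c_1+c_3$ at $(a,a)$, is $c_2+c_3$ at $(b,b)$, and is one of $0,c_1,c_2,c_3$ elsewhere. As $v^+$ is general, the points $(t_a,t_a)$ and $(t_b,t_b)$ are eventually singled out by their multiplicities on $\widehat C$, and $g$ fixes both. Thus $\zeta$ fixes the nonzero $2$-torsion point $t_a-t_b$. This forces $\zeta=\pm1$, and then $g=\pm1$, a contradiction.
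\end{proof}

\section{Fibrations of genus two}\label{sec:Fibrations}

From now on $C$ runs through one of the sequences of Proposition \ref{prop:Curves}, and we discard finitely many terms when necessary. Set $B=C$ if $q=0$ and $B=C/\iota$ if $q=1$. In both cases $B$ has genus $q$.

The two universal elliptic curves pull back to an open subset of $A$ under $(\beta,\beta)$. Since $U^3$ commutes with $\psi$ modulo $6$, they descend to elliptic curves $\calE_1,\calE_2$ over $Y\ssm D$ with an anti-isometry $\psi:\calE_1[6]\to\calE_2[6]$. The abelian surface
\begin{equation}\label{eq:Glue}
J=(\calE_1\times\calE_2)/\mathrm{graph}(\psi)
\end{equation}
has a principal polarization that pulls back to six times the product polarization \cite{FreyKani}. The construction is symmetric under $\iota$, so the restriction of $J$ to $C$ descends to $\bbC(B)$.

As $U^3\equiv1$ modulo $3$, the $3$-torsion of $\calE_a$ is constant. Hence $\calE_1$, $\calE_2$ and $J$ have semistable reduction on $C$. The same holds for $J$ on $B$, because $C\to B$ is \'etale. For $b\in C$, let $k_a(b)=(C\cdot D_a)_b$ be the order of the pole of $j(\calE_a)$.

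\begin{lem}\label{lem:Jacobian}
There is a family $X\to B$ of stable curves of genus two whose generic fiber is smooth with Jacobian $J$.
\end{lem}

\begin{proof}
The sum of the $k_1(b)$ is $18nH\cdot C$. The points with $k_2(b)>0$ contribute only $3E\cdot C+O(1)=6H\cdot C+O(1)$. So $j(\calE_1)$ and $j(\calE_2)$ have different poles, and the two curves are not geometrically isogenous. Their images are therefore the only elliptic subgroups of $J$. Both have degree six, so $J$ is not a product as a polarized variety. By Weil's theorem it is geometrically the Jacobian of a smooth curve of genus two. This curve is hyperelliptic, so it has a model over $\bbC(B)$ with Jacobian $J$ \cite{Serre}. That model has stable reduction because $J$ has semistable reduction \cite[Thm.\ 2.4]{DeligneMumford}.
\end{proof}

We define $S$ to be the minimal resolution of $X$, and $f:S\to B$ to be the induced fibration. Let $X_C\to C$ be the pullback of $X$. A node of a fiber has \emph{thickness} $m$ if the family is locally $xy=t^m$. Let $\delta_0(b)$ be the sum of the thicknesses of the nonseparating nodes of $X_C$ over $b$.

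\begin{lem}\label{lem:Local}
Let $b\in C$ and $k_a=k_a(b)$.
\begin{enumerate}
\item If $k_1k_2=0$, there is at most one nonseparating node over $b$, and $\delta_0(b)=\frac16(k_1+k_2)$.
\item If $b\in E_{ij}\ssm\Sigma$ and $m=(C\cdot E_{ij})_b$, there are exactly two nonseparating nodes, of thicknesses $m$ and $w_{ij}m$. Thus $\delta_0(b)=\frac16(k_1+k_2)+w_{ij}m$.
\item In all cases $\delta_0(b)\le6(k_1+k_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu_l$ and $m_l$ be the vanishing cycles and thicknesses of the nonseparating nodes. By the Picard--Lefschetz formula, the logarithm of the monodromy defines the quadratic form
\begin{equation}\label{eq:PL}
Q(\alpha)=\sum_l m_l\langle\alpha,\nu_l\rangle^2
\end{equation}
on the first homology of a nearby fiber. In genus two, $Q$ has rank one exactly when there is one such node. If it has rank two, then modulo its radical it is $m_1X_1^2+m_2X_2^2+m_3(X_1+X_2)^2$ in a suitable basis, where $m_3=0$ if there are only two such nodes. The form determines the $m_l$, since the sums $m_l+m_{l'}$ are its minima on the three nonzero classes modulo $2$.

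We compute $Q$ from \eqref{eq:Glue}. The lattice $H_1(J)$ consists of the classes $\alpha=\frac16(\alpha_1+\alpha_2)$ with $\alpha_a\in H_1(\calE_a)$ and $\alpha_2\equiv\psi\alpha_1$ modulo $6$. Its intersection form is six times the usual one on each $H_1(\calE_a)$. Let $u_a\in H_1(\calE_a)$ be the primitive vanishing cycle, or any primitive class if $k_a=0$, and let $x_a=\alpha_a\cdot u_a\in\bbZ$. Then
\[
Q(\alpha)=\tfrac16\left(k_1x_1^2+k_2x_2^2\right).
\]
Each $x_a$ takes all integer values, which proves (1).

In case (2) we have $k_1=k_2=3m$, and $u_1,u_2$ reduce to $\pm v_i,\pm v_j$. We apply \eqref{eq:Cusps}. If $j=\sigma(i)$, then after a choice of signs $(x_1,x_2)$ runs over the lattice $x_1\equiv x_2$ modulo $6$. This has the orthogonal basis $(1,1),(3,-3)$, on which $Q$ takes the values $m,9m$. Otherwise the lattice is $x_1\equiv x_2$ modulo $2$, with orthogonal basis $(1,1),(1,-1)$ and values $m,m$.

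For (3), complete $u_a$ to a basis $u_a,u_a'$ of $H_1(\calE_a)$. Then $Q(u'_a)=6k_a$. Each $\nu_l$ is a nonzero rational combination of $u_1$ and $u_2$, so it pairs nontrivially with $u_1'$ or $u_2'$. Now \eqref{eq:PL} gives $\sum m_l\le Q(u_1')+Q(u_2')$.
\end{proof}

An isogeny in characteristic zero identifies the Hodge bundles of semistable models. The Hodge bundle of $X_C$ is thus the direct sum of those of $\calE_1$ and $\calE_2$, which have degrees $\frac1{12}\sum_bk_a(b)=3nF_a\cdot C$. Its degree is
\begin{equation}\label{eq:Lambda}
\lambda_C=\tfrac1{12}\big(\deg j(\calE_1)+\deg j(\calE_2)\big)=3nH\cdot C.
\end{equation}
Summing Lemma \ref{lem:Local} over $b$, and using Proposition \ref{prop:Curves}(3) at the points of $\Sigma$, we get
\begin{equation}\label{eq:Delta}
\sum_{b\in C}\delta_0(b)=2\lambda_C+R\cdot C+O(1).
\end{equation}

\begin{prop}\label{prop:Chern}
The surfaces $S$ are minimal of general type with irregularity $q$. Along the sequence, $\chi(\calO_S)\to\infty$ and
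\[
\frac{c_1^2(S)}{c_2(S)}\longrightarrow\frac{12-\rho}{12+\rho},\qquad
2K_S^2-11\chi(\calO_S)=\frac{(3nH-R)\cdot C}{q+1}+O(1).
\]
\end{prop}

\begin{proof}
The pullback of $f_*\omega_{S/B}$ to $C$ is a sum of two line bundles of large degree. Its dual has no sections, so $S$ has irregularity $q$. If $q=1$, then $K_S=\omega_{S/B}$ is nef by Arakelov's theorem. If $q=0$, then $f_*K_S$ is globally generated, so $|K_S|$ has no base points on the smooth fibers. As $K_S$ is nonnegative on the components of the fibers, it is again nef.

Let $\lambda=\deg f_*\omega_{S/B}$, and let $\delta_0,\delta_1$ be the total thicknesses of the nonseparating and separating nodes of $X$. Then $\omega_{S/B}^2=12\lambda-\delta_0-\delta_1$ and $10\lambda=\delta_0+2\delta_1$ \cite{Mumford}. Hence
\[
\chi(\calO_S)=\lambda+q-1,\qquad K_S^2=7\lambda-\tfrac12\delta_0+8(q-1).
\]
The cover $C\to B$ has degree $q+1$. By \eqref{eq:Delta} and Noether's formula,
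\begin{align*}
(q+1)\,c_1^2(S)&=6\lambda_C-\tfrac12R\cdot C+O(1),\\
(q+1)\,c_2(S)&=6\lambda_C+\tfrac12R\cdot C+O(1).
\end{align*}
Both formulas follow from \eqref{eq:Lambda} and Proposition \ref{prop:Curves}(2). In particular $K_S^2>0$, so $S$ is of general type.
\end{proof}

\begin{rem}
The upper end of the interval in Theorem \ref{thm:Main} is also optimal for surfaces as in part (1) of that theorem. Their Picard number is at least $2+\delta_1$, and comparing this with $h^{1,1}=10\chi-K^2+2q$ gives $K^2\le6\chi$, that is, $c_1^2\le c_2$. See \cite{Ozbagci} for the corresponding bound on Lefschetz fibrations.
\end{rem}

\section{Rigidity of the surface $S$}\label{sec:Rigidity}

We first show that the splitting \eqref{eq:Glue} survives in every small deformation of $X_C\to C$. The obstacles are the fibers with more than one nonseparating node, and we attach an integer $\mu(b)$ to each of them.

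Suppose that the fiber over $b\in C$ has two or three nonseparating nodes. Their vanishing cycles $\nu_l$ span a primitive Lagrangian lattice $V$ of rank two. Let $u,u'$ be a basis of $H_1(\calE_1)$ with $u\in V$ the vanishing cycle, and put
\[
n_l=\det(u,\nu_l)\,\langle u',\nu_l\rangle,
\]
where the determinant is taken in a basis of $V$. Computing the monodromy of $u'$ in two ways gives
\begin{equation}\label{eq:Monodromy}
k_1u=\pm\sum_lm_l\langle u',\nu_l\rangle\nu_l,
\end{equation}
and so $\sum n_lm_l=0$. If the $n_l$ are not all zero, write $n_l=ep_l$, where $e$ is their greatest common divisor, and define
\[
\mu(b)=\sum_{p_l<0}|p_l|\,m_l.
\]
In every other case, including that of fewer than two nonseparating nodes, set $\mu(b)=0$.

\begin{lem}\label{lem:Mu}
We have $\sum_b\mu(b)\le R\cdot C+c(n)$, where $c(n)$ depends only on $n$.
\end{lem}

\begin{proof}
If there are two nodes and $\mu(b)\ne0$, then $p_1m_1+p_2m_2=0$ gives $\mu(b)=\mathrm{lcm}(m_1,m_2)$. By Lemma \ref{lem:Local}(1) and (2), the points outside $\Sigma$ contribute at most $R\cdot C$.

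In general $|\det(\nu_l,\nu_{l'})|\le1$ and $\sum m_l\langle u',\nu_l\rangle^2=6k_1$. Then \eqref{eq:Monodromy} shows that $|\det(u,\nu_l)|\le6$, and so $\mu(b)\le36k_1$. Proposition \ref{prop:Curves}(3) now bounds the contribution of $\Sigma$.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{prop:Persist}
Suppose that $\sum_b\mu(b)<\lambda_C$. Let $\calC\to\Delta$ be a deformation of $C$ over a polydisk, and consider a family of stable curves over $\calC$ that extends $X_C$. After shrinking $\Delta$, the lattices $H_1(\calE_1)$ and $H_1(\calE_2)$ extend to subvariations of Hodge structure over the locus of smooth fibers.
\end{prop}

\begin{proof}
Choose disjoint coordinate neighborhoods $N_b\times\Delta$ of the points $b\in C$ over which there is a nonseparating node, where $N_b$ is a small disk. Choose smaller disks $N_b'\subset N_b$. After shrinking $\Delta$, all fibers with a nonseparating node lie over the sets $N'_b\times\Delta$. Over the complement $\calC^\circ$ of these sets, the Jacobians form a family of abelian surfaces. A generator $\xi$ of $\bigwedge^2H_1(\calE_1)$ extends to a flat section of $\bigwedge^2H_1$ on $\calC^\circ$.

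Integrating holomorphic $2$-forms over $\xi$ defines a holomorphic section $h$, over $\calC^\circ$, of the dual of the determinant of the Hodge bundle. It vanishes exactly where the rank two lattice defined by $\xi$ is a Hodge substructure. Let $h_s$ be its restriction over $s\in\Delta$, so that $h_0=0$.

We now study $h$ on the annulus $N_b\ssm N_b'$. Let $q_l$ be the function on $N_b\times\Delta$ such that the $l$th nonseparating node has local equation $xy=q_l$. For $s=0$ it has a single zero, of order $m_l$. Choose a symplectic basis of homology whose $a$-cycles span a lattice containing the $\nu_l$. The normalized differentials are then a holomorphic frame of the Hodge bundle on $N_b\times\Delta$, and the period matrix is
\[
\tau=\frac1{2\pi i}\sum_l(\log q_l)\,\nu_l\nu_l^{t}+\tau_0,
\]
with $\tau_0$ holomorphic \cite{Namikawa}. We use this frame to view $h$ as a function. If $\xi=\alpha\wedge\alpha'$, then $h$ is the determinant of the period vectors of $\alpha$ and $\alpha'$.

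If there is one nonseparating node, a power of its unipotent monodromy fixes $\xi$, and hence the monodromy itself does. Then $h$ is single-valued and is a polynomial in $\log q_1$ with holomorphic coefficients, so it extends holomorphically over $N_b\times\Delta$.

If there are two or three, we take $\xi=u\wedge u'$ and the $a$-cycles spanning $V$. With a suitable choice of signs,
\[
h=\frac1{2\pi i}\sum_ln_l\log q_l+(\textrm{holomorphic}).
\]
If all $n_l$ vanish, then again $\xi$ is invariant and $h$ extends. Otherwise, there is a nowhere zero holomorphic function $\varepsilon$ on $N_b\times\Delta$ with $\exp(2\pi ih/e)=\varepsilon\prod q_l^{p_l}$. Therefore
\begin{equation}\label{eq:Binomial}
\big(\exp(2\pi ih/e)-1\big)\prod_{p_l<0}q_l^{|p_l|}
=\varepsilon\prod_{p_l>0}q_l^{p_l}-\prod_{p_l<0}q_l^{|p_l|},
\end{equation}
and the right side is holomorphic on all of $N_b\times\Delta$.

Suppose that $s$ is small and $h_s$ is not identically zero. Choose a circle in each annulus on which $h_s$ has no zero. Since $h_s$ is small there, it has the same winding number as $\exp(2\pi ih_s/e)-1$. By \eqref{eq:Binomial}, this winding number is at least $-\mu(b)$. The same bound holds where $h$ extends holomorphically. The degree of a line bundle is the sum of these winding numbers and the number of zeros outside the circles. Hence $-\lambda_C\ge-\sum\mu(b)$, contrary to our hypothesis. We conclude that $h=0$.

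It remains to see that $\xi$ is single-valued inside the disks where \eqref{eq:Binomial} applies. The right side of \eqref{eq:Binomial} now vanishes identically, so $\sum n_l\,\mathrm{div}(q_l)=0$. Along a loop on which $q_l$ has winding number $d_l$, the class $\xi$ changes by
\[
\pm\, u\wedge\sum_ld_l\langle u',\nu_l\rangle\nu_l.
\]
This is $\pm\sum d_ln_l=0$ times a generator of $\bigwedge^2V$. Thus $\xi$ defines a local subsystem on the whole locus of smooth fibers. It is a subvariation because $h=0$, and so is its orthogonal complement.
\end{proof}

\begin{thm}\label{thm:Rigid}
If $\sum_b\mu(b)<\lambda_C$, then $S$ is rigid.
\end{thm}

\begin{proof}
By resolution of singularities, it is enough to consider a deformation $\calS\to\Delta$ of $S$ over a polydisk, which we may shrink.

The fibration $f$ extends to a map $\calS\to\calB$, where $\calB\to\Delta$ is a deformation of $B$. For $q=1$ this holds because $f$ is the Albanese map. For $q=0$ we have
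\[
H^1(S,f^*T_{\bbP^1})=H^0\big(\bbP^1,(f_*\omega_{S/B})^\vee\otimes\calO(2)\big)=0,
\]
and Kodaira's stability theorem \cite{Kodaira} applies to the graph of $f$.

The fibers remain semistable, so we obtain a family of stable curves over $\calB$. The \'etale cover $C\to B$ extends to $\calC\to\calB$, and we apply Proposition \ref{prop:Persist}. The two sublattices and their gluing are locally constant, so the Jacobians of the smooth fibers are all of the form \eqref{eq:Glue}. This gives a classifying map
\[
\Phi:\calC\dashrightarrow Z
\]
extending $\kappa|_C$. It is meromorphic, since $j_1\circ\Phi$ and $j_2\circ\Phi$ are meromorphic by Borel's extension theorem \cite{Borel} and $(j_1,j_2):Z\to\bbP^1\times\bbP^1$ is finite. If $q=1$, the deck involution of $\calC$ exchanges the two sublattices, so $\Phi$ intertwines it with $\iota$.

Fix $s\in\Delta$ and restrict the family to a disk through $0$ and $s$. Then $\Phi^*\Omega$ is a holomorphic $2$-form on the surface $\calC$, and it amounts to a family of holomorphic $1$-forms on the fibers. If $q=0$, it is zero. If $q=1$, the deck involution preserves it, being a translation on each fiber. The same involution also negates it, as $\iota^*\Omega=-\Omega$. So $\Phi^*\Omega=0$ in both cases. Thus $\Phi$ has rank one, and its image is the curve $\kappa(C)$.

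The first equality in \eqref{eq:Lambda} holds on every fiber $C_s$, and the degree of the Hodge bundle is constant. Hence the degree of $C_s\to\kappa(C)$ does not depend on $s$. It is one by Proposition \ref{prop:Curves}(4). We obtain an isomorphism $C_s\cong C$ over $Z$, compatible with the involutions when $q=1$. It descends to an isomorphism $B_s\cong B$ under which the two stable families have isomorphic general fibers.

The scheme of isomorphisms between two stable families is finite and unramified over the base \cite[Thm.\ 1.11]{DeligneMumford}. So the two families become isomorphic on an \'etale cover of $B$ of bounded degree. This leaves finitely many possibilities for the fiber $S_s$. The map from $\Delta$ to the moduli space of surfaces of general type therefore has finite image, and so it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Take the sequences of Proposition \ref{prop:Curves}. If $\rho<1$, then $\lambda_C-R\cdot C\to\infty$. If $\rho=1$, we choose the constant $\lambda_C-R\cdot C$ to be larger than $c(3)$. In either case, Lemma \ref{lem:Mu} and Theorem \ref{thm:Rigid} show that $S$ is rigid for all but finitely many terms.

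Proposition \ref{prop:Chern} gives (1). It gives (2) because $\frac{12-\rho}{12+\rho}$ runs over $]\frac{11}{13},1[$ as $\rho$ runs over $]0,1[$. For $\rho=1$ it shows that $2K_S^2-11\chi(\calO_S)$ is bounded while $\chi(\calO_S)\to\infty$, and (3) follows by passing to a subsequence.
\end{proof}

\section*{Appendix A: Counting moduli}

Here we prove Proposition \ref{prop:Bound}. A surface $S$ is rigid if and only if its Kuranishi space $\Def(S)$ has dimension zero \cite[Thm.\ 2.3]{BauerCatanese}. For $S$ of general type we have $h^0(T_S)=0$, and Riemann--Roch gives
\[
h^1(T_S)-h^2(T_S)=10\chi-2K^2.
\]

\begin{proof}[Proof of Proposition \ref{prop:Bound}]
Suppose that $\theta$ is a nonzero holomorphic $1$-form on $S$. The obstructions to deforming a compact K\"ahler manifold are annihilated by contraction with its cohomology \cite{ClemensKuranishi, Manetti}. In particular, they lie in the kernel of
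\[
\lrcorner\,\theta:H^2(T_S)\to H^2(\calO_S).
\]
This map is dual to the injection $H^0(K_S)\to H^0(\Omega^1_S\otimes K_S)$ given by $\theta$, so its rank is $p_g\ge\chi$. Therefore $\dim\Def(S)\ge11\chi-2K^2$, which proves (1).

Now let $f:S\to\bbP^1$ be a fibration of genus $g$. The deformations of $(S,f)$ with fixed target have tangent space $\bbH^1$ and obstruction space $\bbH^2$, where $\bbH^i$ is the hypercohomology of the complex $T_S\to f^*T_{\bbP^1}$ in degrees $0$ and $1$ \cite[Ch.\ III]{Illusie}. We have $\bbH^0=0$. Also $\bbH^3=0$, as it is dual to the kernel of the injection $H^0(f^*\Omega^1_{\bbP^1}\otimes K_S)\to H^0(\Omega^1_S\otimes K_S)$. So this deformation space has dimension at least
\[
\chi(f^*T_{\bbP^1})-\chi(T_S)=(\chi-2g+2)+(10\chi-2K^2).
\]
The fiber of its map to $\Def(S)$ has dimension at most $h^0(f^*T_{\bbP^1})=3$. Hence $\dim\Def(S)\ge11\chi-2K^2-2g-1$, which proves (2).
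\end{proof}

\begin{thebibliography}{99}

\bibitem{BassLubotzky} H. Bass and A. Lubotzky, Automorphisms of groups and of schemes of finite type, \emph{Israel J. Math.} 44 (1983).

\bibitem{BauerCatanese} I. Bauer and F. Catanese, On rigid compact complex surfaces and manifolds, arXiv:1609.08128.

\bibitem{BauerPignatelli} I. Bauer and R. Pignatelli, Rigid but not infinitesimally rigid compact complex manifolds, arXiv:1805.02559.

\bibitem{Borel} A. Borel, Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem, \emph{J. Differential Geom.} 6 (1972).

\bibitem{BurnsWahl} D. Burns and J. Wahl, Local contributions to global deformations of surfaces, \emph{Invent. Math.} 26 (1974).

\bibitem{ClemensCurves} H. Clemens, Homological equivalence, modulo algebraic equivalence, is not finitely generated, \emph{Publ. Math. IH\'ES} 58 (1983).

\bibitem{ClemensKuranishi} H. Clemens, Geometry of formal Kuranishi theory, \emph{Adv. Math.} 198 (2005).

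\bibitem{DeligneMumford} P. Deligne and D. Mumford, The irreducibility of the space of curves of given genus, \emph{Publ. Math. IH\'ES} 36 (1969).

\bibitem{Dolgachev} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem{FreyKani} G. Frey and E. Kani, Curves of genus 2 covering elliptic curves and an arithmetical application, in \emph{Arithmetic algebraic geometry}, Progr. Math. 89, Birkh\"auser, 1991.

\bibitem{Illusie} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem{KaniSchanz} E. Kani and W. Schanz, Modular diagonal quotient surfaces, \emph{Math. Z.} 227 (1998).

\bibitem{KeumKondo} J. Keum and S. Kond\=o, The automorphism groups of Kummer surfaces associated with the product of two elliptic curves, \emph{Trans. Amer. Math. Soc.} 353 (2001).

\bibitem{Kodaira} K. Kodaira, On stability of compact submanifolds of complex manifolds, \emph{Amer. J. Math.} 85 (1963).

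\bibitem{Kumar} A. Kumar, Hilbert modular surfaces for square discriminants and elliptic subfields of genus 2 function fields, arXiv:1412.2849.

\bibitem{Manetti} M. Manetti, Cohomological constraint on deformations of compact K\"ahler manifolds, \emph{Adv. Math.} 186 (2004).

\bibitem{Mumford} D. Mumford, Towards an enumerative geometry of the moduli space of curves, in \emph{Arithmetic and geometry II}, Progr. Math. 36, Birkh\"auser, 1983.

\bibitem{Namikawa} Y. Namikawa, On the canonical holomorphic map from the moduli space of stable curves to the Igusa monoidal transform, \emph{Nagoya Math. J.} 52 (1973).

\bibitem{Ozbagci} B. Ozbagci, Signatures of Lefschetz fibrations, \emph{Pacific J. Math.} 202 (2002).

\bibitem{Serre} J.-P. Serre, Appendix to K. Lauter, Geometric methods for improving the upper bounds on the number of rational points on algebraic curves over finite fields, \emph{J. Algebraic Geom.} 10 (2001).

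\bibitem{StoverUrzua} M. Stover and G. Urz\'ua, Rigid surfaces arbitrarily close to the Bogomolov--Miyaoka--Yau line, arXiv:1909.00435.

\bibitem{Xiao} G. Xiao, \emph{Surfaces fibr\'ees en courbes de genre deux}, Lecture Notes in Math. 1137, Springer, 1985.

\end{thebibliography}

\end{document}
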